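# Sharp oracle inequalities and exact minimax rates for density estimation of τ-mixing processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the marginal density $s$ of a stationary process on $[0,1]$ whose $\tau$-mixing coefficients are $O(k^{-1-\theta})$. A least-squares estimator with a data-driven penalty satisfies an oracle inequality with leading constant tending to one for every $s\in L^2$ when $\theta\ge1$, where $\theta>5$ was required before. With an explicit remainder, this inequality and a pathwise version hold for $\theta>1/2$, and for $\theta>0$ if $s$ is bounded. We determine the minimax risk over Besov balls, up to constants, for every regularity and every $\theta>-1$. We also give a necessary and sufficient condition on $\theta$ for adaptation at the i.i.d. rates.

## 1 Introduction

We observe $X_1,\dots,X_n$ from a stationary process whose marginal law $P$ has a square integrable density $s$ supported in $[0,1]$. We estimate $s$ in quadratic loss by selecting a wavelet projection estimator. The process is $\tau$-mixing in the sense of Dedecker & Prieur [6], with $\tau_k=O(k^{-1-\theta})$. This covers many Markov chains that are not $\beta$-mixing.

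For independent data, Birgé & Massart [2] proved that penalized least squares adapts over Besov balls. Comte & Merlevède [4] extended this to $\beta$-mixing data. For $\tau$-mixing data, Lerasle [9, Theorem 4.1] proved an oracle inequality in expectation when $\theta>5$, with a penalty that contains the mixing coefficients. In [10] he obtained a data-driven penalty and a leading constant tending to one. That result also needs $\theta>5$, assumes that $\sum\tau_k^{1/3}$ is small, and compares with estimators built on half of the sample. The thresholding estimators of Gannaz & Wintenberger [8] and of Ammous, Dedecker & Duval [1] lose a logarithm. Without adaptation, the covariance inequalities of [6] (see also [5]) give the i.i.d. rate when $\theta>2$.

Here we find the conditions on $\theta$ that the problem requires. We prove pathwise and expected oracle inequalities above a threshold $\nu\in[0,1/2]$ that depends only on the integrability of $s$. We then compute the minimax risk above, at and below this threshold, and characterize the intervals of regularities over which adaptation is possible.

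The main tool bounds the norm of a wavelet projection of $\mu-P$ by a power of the Kantorovich distance between $\mu$ and $P$. In dimension $D$, a Lipschitz bound costs a factor $D^{3/2}$. Our bound costs $D^{1/2}$, which is the order of the i.i.d. noise. It is a Hilbert-valued relative of the comparison between $\tilde\beta$ and $\tau$ in [6]. We combine it with the dyadic recursion associated with the Maxwell–Woodroofe condition [13, 15], and with the median-of-means principle [14], which Lerasle & Oliveira [11] applied to mixing data. Some of our lower bounds use rare events, in the spirit of [7] and [12]. Chao & Dobriban [3] treat a related problem, pointwise estimation under Wasserstein contamination.

Section 2 introduces the assumptions and the estimator. Section 3 states the oracle inequalities and Section 4 the minimax results. The proofs are in Section 5, and the technical lemmas are in the Appendix.

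## 2 Preliminaries

### 2.1 Notation

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and $\mu g=\int g\,d\mu$. The empirical measure of $(X_t)_{t\in I}$ is $P_I$, and $P_n=P_{\{1,\dots,n\}}$. The Kantorovich distance is $W(\mu,\mu')=\sup\{(\mu-\mu')g:\mathrm{Lip}(g)\le1\}$. It is at most $1$ for laws on $[0,1]$. Let $\mathcal F_t=\sigma(X_i,i\le t)$, and let $\mu_t$ be the law of $X_t$ given $\mathcal F_0$. The positive constants $C,c,\gamma$ may change from line to line. They never depend on $n$, on the model or on the tuning parameters.

### 2.2 The coefficient τ

As in [9], let
$$\tau_k=\sup_{l\ge1}\ \sup_{k\le t_1<\dots<t_l}\frac1l\,\mathbb E\sup_g\big|\mathbb E(g(X_{t_1},\dots,X_{t_l})\mid\mathcal F_0)-\mathbb Eg(X_{t_1},\dots,X_{t_l})\big|,$$
where $g$ ranges over the $1$-Lipschitz functions for the $\ell^1$ distance. In particular $\mathbb EW(\mu_t,P)\le\tau_t$. We assume, for some $\theta>-1$,

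**[AR]** $\tau_k\le C_0k^{-a}$ for all $k\ge1$, where $a=1+\theta$.

**Coupling** ([6, Section 7.1], iterated as in [9]). Let $t_0<I_1<\dots<I_B$ be a time and intervals of times, at mutual distances at least $d$. On an enlarged space, the blocks $(X_t)_{t\in I_b}$ have copies that are independent of each other and of $\mathcal F_{t_0}$, and whose empirical measures satisfy
$$\mathbb EW(P_{I_b},P^*_{I_b})\le\tau_d.\tag{2.1}$$

Conversely, suppose that $X$ is a causal function of i.i.d. innovations, and obtain $X^*$ by resampling the innovations at times $\le0$. The definition gives
$$\tau_k\le\sup_{t\ge k}\mathbb E|X_t-X_t^*|.\tag{2.2}$$

### 2.3 Collection of models

Let $\varphi$ be the scaling function of an orthonormal multiresolution analysis. We assume that $\varphi$ is Lipschitz and supported in $[0,A]$ for an integer $A$, that $\sum_k\varphi(\cdot-k)=1$, and that the wavelet has $\bar\alpha\ge1$ vanishing moments. Daubechies' bases provide examples with $\bar\alpha$ arbitrarily large.

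Let $S_m$ be the span of the functions $\varphi_{m,k}=2^{m/2}\varphi(2^m\cdot-k)$, and put $D_m=2^m$. For a measure or a function $\mu$, let
$$\Pi_m\mu=\sum_k(\mu\varphi_{m,k})\varphi_{m,k},\qquad Q_0=\Pi_0,\qquad Q_j=\Pi_j-\Pi_{j-1}.$$
We write $s_m=\Pi_ms$ and $\hat s_m=\Pi_mP_n$. Every $u\in S_m$ satisfies
$$\|u\|_\infty\le C2^{m/2}\|u\|,\qquad \mathrm{Lip}(u)\le C2^{3m/2}\|u\|.\tag{2.3}$$
The models are indexed by $0\le m\le J$, where $N=2^J\le n$.

We measure the height of $s$ by
$$H_x=\min_{y\ge0}\big\{y+\sqrt x\,\|(s-y)_+\|^2\big\},\qquad x\ge1.$$
Both $H_x$ and $\sqrt x/H_x$ are nondecreasing in $x$. Taking $y=\|s_m\|_\infty$ gives
$$H_x\le\|s_m\|_\infty+\sqrt x\,\|s-s_m\|^2.\tag{2.4}$$
For $\nu\in[0,1/2]$, consider the assumption

**[H$_\nu$]** $H_x\le Lx^\nu$ for all $x\ge1$.

It holds with $\nu=1/2$ for every $s\in L^2$, with $\nu=1/(2p-2)$ for $s\in L^p$, $p\ge2$, and with $\nu=0$ for bounded $s$. It implies $\|s\|\le L+\sqrt L$.

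### 2.4 The estimator

Fix an integer $T\ge2$ with $2T^2\le n$. Put $\ell=\lfloor n/(2T^2)\rfloor$ and $n_0=n-2T\ell$, so that $n_0\ge(1-1/T)n$. The first $n_0$ observations give $\check s_m=\Pi_mP_{n_0}$ and the details $\check d_j=Q_jP_{n_0}$. The remaining ones contain the $T$ separated blocks
$$I_b=(n_0+(2b-1)\ell,\ n_0+2b\ell],\qquad b=1,\dots,T.$$
Let $\hat p_j$ be a median of $P_{I_1}\check d_j,\dots,P_{I_T}\check d_j$. We define
$$\mathrm{pen}(m)=2\sum_{j\le m}(P_{n_0}\check d_j-\hat p_j)+\frac{D_m}{nT},\qquad \hat m\in\arg\min_{m\le J}\{-\|\check s_m\|^2+\mathrm{pen}(m)\},\qquad \tilde s=\check s_{\hat m}.$$
The sum in the penalty estimates the ideal penalty $2(P_{n_0}-P)\check s_m$. No mixing coefficient enters the definition.

If bounds $\|Q_js\|\le M_j$ are known, we may replace $\hat p_j$ by the nearest point of $[-M_j\|\check d_j\|,M_j\|\check d_j\|]$. We call the result the *truncated* estimator.

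## 3 Results for τ-mixing sequences

**Theorem 3.1.** *Assume [AR] and [H$_\nu$] with $\theta>\nu$. There are constants $C,\gamma,T_0$, depending only on $\varphi,C_0,\theta,\nu,L$, such that the following holds for $T\ge T_0$. Put*
$$\check O=\min_{m\le J}\Big\{\|\check s_m-s\|^2+\frac{2D_m}{nT}\Big\}.$$

*(i) We have*
$$\mathbb P\Big(\|\tilde s-s\|^2>\Big(1+\frac3T\Big)\check O+\frac{CT^\gamma}n\Big)\le CT^\gamma H_nn^{-\theta}+2e^{-T/2}.$$

*(ii) We have $\mathbb E\check O\le\min_{m\le J}\{\|s-s_m\|^2+CD_m/n\}$ and*
$$\mathbb E\|\tilde s-s\|^2\le\Big(1+\frac3T\Big)\mathbb E\check O+\frac{CT^\gamma}{n}\big(1+NH_nn^{-\theta}\big).$$

*(iii) For the truncated estimator, (ii) holds with $NH_n$ replaced by $\sum_{j\le J}2^{3j/2}M_j$.*

The next theorem compares $\tilde s$ with the oracle built on the whole sample.

**Theorem 3.2.** *Under the same assumptions, take $T=\lfloor(\log n)^2\rfloor$. For $n$ large enough,*
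$$\mathbb E\|\tilde s-s\|^2\le\Big(1+\frac C{(\log n)^{2/3}}\Big)\mathbb E\min_{m\le J}\|\hat s_m-s\|^2+\frac{C(\log n)^\gamma}{n}\big(1+NH_nn^{-\theta}\big).$$
*If $\theta\ge1$, the term $NH_nn^{-\theta}$ can be deleted, for every $s\in L^2$.*

**Remark.** By Claim 1 of Section 5.3, the term $(\log n)^\gamma/n$ is negligible compared with the risk of any model whose dimension exceeds a suitable power of $\log n$. Theorem 3.2 therefore gives, for $\theta\ge1$, an inequality of the form proved in [9, Theorem 4.1] for $\theta>5$. The true variance replaces the penalty of [9] on the right side. No smallness condition on the coefficients is needed, but our remainder is larger by a power of $\log n$ than that of [10]. The inequalities of [9, 10] for $\tau$-mixing data are in expectation only, whereas Theorem 3.1(i) is pathwise.

**Remark.** For every $\nu<1/2$, Theorem 4.1 shows that no estimator satisfies the resulting risk bound of Theorem 3.1(ii) when $\theta=\nu$. The proof of Theorem 4.2 shows that the order $Nn^{-1-\theta}$ of the remainder is attained for bounded densities.

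## 4 Minimax results

### 4.1 Besov balls

For $0<\alpha<\bar\alpha$, let $B_\alpha(M)=\{s:\|Q_js\|\le M2^{-j\alpha}\text{ for all }j\ge0\}$, a ball of $B_{\alpha,2,\infty}$. Let $\mathcal P(\alpha,\theta)$ be the set of stationary processes on $[0,1]$ that satisfy [AR] and whose density lies in $B_\alpha(M)$. The constant $C_0>0$ is arbitrary, and $M\ge M_0(\alpha,\varphi)$ is fixed. Put
$$r(\alpha)=\frac{2\alpha}{2\alpha+1},\qquad \nu(\alpha)=\Big(\frac12-r(\alpha)\Big)_+=\frac{(1-2\alpha)_+}{4\alpha+2}.$$
On $B_\alpha(M)$ we have $\|s-s_m\|\le C2^{-m\alpha}$ and $\|s_m\|_\infty\le C\sum_{j\le m}2^{j(1/2-\alpha)}$. Hence (2.4) gives
$$H_x\le Cx^{\nu(\alpha)}\quad(\alpha\ne1/2),\qquad H_x\le C\log(ex)\quad(\alpha=1/2).\tag{4.1}$$

### 4.2 Rates of convergence and adaptation

**Theorem 4.1.** *For all $\alpha\in(0,\bar\alpha)$ and $\theta>-1$, the minimax risk $\inf_{\hat s}\sup_{\mathcal P(\alpha,\theta)}\mathbb E\|\hat s-s\|^2$ has the following order as $n\to\infty$, with $r=r(\alpha)$ and $a=1+\theta$.*

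| | $\theta>\nu(\alpha)$ | $\theta=\nu(\alpha)$ | $\theta<\nu(\alpha)$ |
|---|---|---|---|
| $\alpha<1/2$ | $n^{-r}$ | $(\log n/n)^r$ | $n^{-4\alpha a/(2\alpha+3)}$ |
| $\alpha=1/2$ | $n^{-r}$ | $(\log^3n/n)^r$ | $(\log n/n)^{a/2}$ |
| $\alpha>1/2$ | $n^{-r}$ | $(\log^2n/n)^r$ | $n^{-4\alpha a/(2\alpha+3+a(2\alpha-1))}\vee n^{-a}$ |

**Theorem 4.2.** *Let $0<\alpha_1<\alpha_2<\bar\alpha$ and $r_i=r(\alpha_i)$, and let $M$ be large enough. There is a sequence of estimators with risk $O(n^{-r(\alpha)})$ uniformly on $\mathcal P(\alpha,\theta)$, for every $\alpha\in[\alpha_1,\alpha_2]$, if and only if*
$$\theta>\nu(\alpha_1)\qquad\text{and}\qquad\theta\ge r_2-r_1-(r_1-1/2)_+.\tag{4.2}$$
*In that case $\tilde s$ is such an estimator, with $T$ a large constant and $N\asymp n^{1-r_1}$. If $\alpha_1>1/2$, it is truncated at $M_j=M2^{-j\alpha_1}$.*

**Remark.** With $N\asymp n$ and $T=\lfloor(\log n)^2\rfloor$, the estimator uses no information on $\alpha$, $M$ or $\theta$. By Theorem 3.1, its loss is $O(n^{-r(\alpha)})$ in probability whenever $\theta>\nu(\alpha)$. The same holds in expectation whenever $\theta>\max(1/2,r(\alpha))$. Letting $\alpha_1\to0$ in (4.2) shows that the last threshold cannot be lowered for an estimator that adapts to all regularities up to $\alpha$.

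## 5 Proofs

We use the functions $F$ and $g_\lambda$ and the quantities $e_t$ and $v_G(k)$ of the Appendix. For an interval of times $I$,
$$\mathbb E\|\Pi_m(P_I-P)\|^2=D_m\,v_F(|I|)/|I|.\tag{5.1}$$

### 5.1 Proofs of the minimax results

Write $\nu=\nu(\alpha)$. Put $\bar H=\log n$ if $\alpha=1/2$ and $\bar H=1$ if $\alpha>1/2$. When $\theta<\nu$, define $h$, $\rho$ and $q$ by
$$\rho=\begin{cases}1/2&\text{if }\alpha<1/2,\\ h^{\alpha-1/2}/\bar H&\text{if }\alpha\ge1/2,\end{cases}\qquad q=n\rho,\qquad h^{\alpha+3/2}q^a=1.\tag{5.2}$$
The last column of the table is then of order $h^{2\alpha}$, or $h^{2\alpha}\vee n^{-a}$ when $\alpha>1/2$.

#### Proof of Theorem 4.1: upper bounds

Suppose that $v_F(n)\le V$ for all $m$ with $D_m\le n$, where $1\le V\le Cn$. By (5.1), the best $\hat s_m$ has risk at most $C(V/n)^r$. This settles three cases.

- If $\theta>\nu$, then (4.1) and Lemma 6.3 give $V=C$.
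- If $\alpha<1/2$ and $\theta<\nu$, then (6.3) gives $e_t^2\le Ct^{-a/(1+\nu)}$. Lemma 6.2 gives $V=Cn^{1-a/(1+\nu)}$, and $ra/(1+\nu)=4\alpha a/(2\alpha+3)$.
- Let $\alpha\ge1/2$ and $\theta\le0$, and write $W=W(\mu,P)$. If $H_nW\le1$, use (6.1) and (6.2) with $x=n\wedge(H_nW)^{-1}$. Otherwise use the boundedness of $F$. In both cases $\|(\mu-P)F\|^2\le C(1/n+H_nW)$. Thus $e_t^2\le C\bar Ht^{-a}$ for $t\le n$. For $\theta=0$, Lemma 6.2 gives $V=C\bar H\log^2n$.

For $\alpha\ge1/2$ and $\theta<0$, the same lemma gives
$$v_F(k)\le C\bar Hk^{1-a}\qquad(k\le n).\tag{5.3}$$
Two cases remain.

**Claim 1.** *If $\alpha<1/2$ and $\theta=\nu$, then $v_F(n)\le C(m+1)$.*

*Proof.* Let $\Lambda_k=[k2^{-m},(k+A)2^{-m}]$. Let $\mathcal M_k\le2^m$ be the supremum of $P(\Lambda)/|\Lambda|$ over the intervals $\Lambda\supset\Lambda_k$. Put the index $k$ in class $0$ if $\mathcal M_k\le1$, and in class $i\ge1$ if $2^{i-1}<\mathcal M_k\le2^i$. Let $F_i$ be the part of $F$ with indices in class $i$. By orthogonality $v_F=\sum_{i\le m}v_{F_i}$, so it suffices to bound each $v_{F_i}$ by a constant. Put $t_i=2^{i/\nu}$ and $Y=\|(\mu_t-P)F_i\|$.

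If $u$ involves only indices of class $i$, formula (6.4) gives $Pg_\lambda\le C2^i/\lambda$. Optimizing $\lambda$ in (6.1), we get $Y^2\le C2^iW(\mu_t,P)$. Hence
$$\mathbb EY^2\le Ct^{-1}(t_i/t)^\nu.$$

Let $U$ be the union of the $\Lambda_k$ of class $i$ that meet $[0,1]$. We show that $P(U)\le Ct_i^{-1/2}$, and may assume $2^i\ge2\vee8L$. Assumption [H$_\nu$] at $x=(y/L)^{1/\nu}$ gives $\|(s-y)_+\|^2\le Cy^{1-1/(2\nu)}$ for $y\ge L$. Cover $U$ by finitely many intervals $\Lambda$ with $P(\Lambda)>2^{i-1}|\Lambda|$, and extract a subcover in which each point lies in at most two intervals. Each such interval satisfies $P(\Lambda)\le2\int_\Lambda(s-2^{i-2})_+$. Therefore
$$P(U)\le4\int(s-2^{i-2})_+\le2^{5-i}\|(s-2^{i-3})_+\|^2\le Ct_i^{-1/2}.$$

Since $\|F_i\|\le C\mathbf 1_U$ on $[0,1]$, we get $\mathbb EY\le Ct_i^{-1/2}$. By (6.3), $\mathbb EY^{2+2\nu}\le Ct^{-1-\nu}$. Hölder's inequality then gives
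$$\mathbb EY^2\le Ct^{-1}(t/t_i)^{\nu/(1+2\nu)}.$$
The two bounds on $\mathbb EY^2$ imply $\sum_tt^{-1/2}(\mathbb EY^2)^{1/2}\le C$, uniformly in $i$. Lemma 6.2 concludes. ∎

**Claim 2.** *If $\alpha\ge1/2$ and $\theta<0$, some estimator has risk at most $C(h^{2\alpha}+n^{-a})$.*

*Proof.* Take $2^J\asymp1/h$, and five blocks $I_b$ of length $\ell=\lfloor n/10\rfloor$ separated by gaps of length $\ell$. Cut one block into pieces of length $\lceil q\rceil=o(n)$, the last one possibly shorter. Apply (2.1) separately to the odd and to the even pieces. By (2.3), (5.3) and (5.2), for $j\le J$,
$$\mathbb E\|Q_j(P_{I_b}-P)\|\le C2^{3j/2}q^{-a}+C\big(2^j\bar Hq^{1-a}/n\big)^{1/2}\le C2^{(j-J)/2}h^\alpha=:\sigma_j.$$

Among the five points $Q_jP_{I_b}$, choose one that minimizes the radius of a ball centred at it and containing three of them. If three of the points are within $y$ of $Q_js$, the chosen point is within $3y$. Project it on the ball of radius $M2^{-j\alpha}$ around $0$, and call the result $\bar d_j$.

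Now couple the five blocks. Let $\Delta=\sum_bW(P_{I_b},P^*_{I_b})$, so that $\mathbb E\Delta\le Cn^{-a}$. Let $\xi_j$ be the median of the independent variables $\|Q_j(P^*_{I_b}-P)\|$. Then
$$\|\bar d_j-Q_js\|\le\min\{2M2^{-j\alpha},\ 3\xi_j+C2^{3j/2}\Delta\},\qquad \mathbb P(\xi_j>y)\le10(\sigma_j/y)^3.$$
It follows that $\mathbb E\|\bar d_j-Q_js\|^2\le C\sigma_j^2+C2^{j(3/2-\alpha)}n^{-a}$. The risk of $\sum_{j\le J}\bar d_j$ is thus at most
$$Ch^{2\alpha}+Cn^{-a}\sum_{j\le J}2^{j(3/2-\alpha)}.$$
If $\alpha>3/2$, the second term is $O(n^{-a})$. If $\alpha\le3/2$, it is $O(q^{-a}h^{\alpha-3/2})=O(h^{2\alpha})$. For $\alpha=3/2$ this uses $q=nh$ to absorb the logarithm. ∎

#### Proof of Theorem 4.1: lower bounds

Fix a $C^\infty$ density $\Phi$ supported in $[-1/2,1/2]$, with $\Phi\ge1$ on $[-1/4,1/4]$, and put $\Phi_\delta=\delta^{-1}\Phi(\cdot/\delta)$. Fix a nonzero $C^\infty$ function $\chi$ supported in $[-1/4,1/4]$, with $\int\chi=0$ and $|\chi|\le1$.

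Every smooth compactly supported $g$ satisfies $\|Q_jg\|\le C2^{j/2}\|g\|_1$ and, for $j\ge1$, $\|Q_jg\|\le C2^{-j\bar\alpha}\|g^{(\bar\alpha)}\|$. Consequently, if $g$ is a linear combination of disjoint translates of $\chi(\cdot/h)$, or a translate of $\Phi_h$, with $h\le1$, then
$$g\in B_\alpha(C\|g\|h^{-\alpha}).\tag{5.4}$$
The same bounds give $\|Q_j\Phi_\delta\|\le C\min\{2^{j/2},\delta^{-1/2}(2^j\delta)^{-\bar\alpha}\}$. Summing over scales shows that the density
$$f=c_\alpha\sum_{i\ge0}2^{-i(\alpha+1/2)}\Phi_{2^{-i}}(\cdot-1/2)$$
belongs to $B_\alpha(M_0/2)$ for some $M_0$. For $\delta\le1$, we have $f\ge c\,\eta(\delta)$ on $[1/2-\delta/4,1/2+\delta/4]$. Here $\eta(\delta)$ is $\delta^{\alpha-1/2}$, $\log(e/\delta)$ or $1$, according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$.

**Switching processes.** Let $(f_z)$ be a family of densities, $Z$ a random state and $q\ge1$. At each time, redraw the current state from the law of $Z$ with probability $1/q$. In state $z$, output the $f_z$-quantile of a fresh uniform variable. The stationary process so defined has marginal density $\mathbb Ef_Z$. By (2.2), $\tau_k\le2e^{-k/q}\,\mathbb EW(f_Z,f)$. Thus [AR] holds as soon as
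$$q^a\,\mathbb EW(f_Z,f)\ \text{ is less than a small constant.}\tag{5.5}$$

**Claim 3.** *The lower bounds hold when $\theta<\nu$.*

*Proof.* Take $h,\rho,q$ from (5.2), and note that $\rho\,\eta(h)\asymp h^{\alpha-1/2}$. Use the density $f$ with probability $1-\rho$ and, with probability $\rho$,
$$f_1=f+c\,\eta(h)\,\chi((\cdot-1/2)/h).$$
Since $W(f_1,f)\le Cc\,\eta(h)h^2$, condition (5.5) holds for small $c$. The marginal density $s$ satisfies $\|s-f\|\asymp ch^\alpha$, and it lies in $B_\alpha(M)$ by (5.4).

The state $f_1$ is absent from the sample with probability $(1-\rho)(1-1/n)^{n-1}\ge1/(2e)$. So the law of the sample dominates $f^{\otimes n}/(2e)$. For any estimator, the risks under this process and under i.i.d. sampling from $f$ therefore add up to at least $\|s-f\|^2/(4e)$. This gives the bound $h^{2\alpha}$.

For $\alpha>1/2$, repeat the construction with $h=1$, $q=n$ and $\rho=n^{-a}$. Now $f_1\in B_\alpha(M)$, the norm $\|f_1-s\|$ is bounded below, and the law of the sample dominates $(\rho/e)f_1^{\otimes n}$. This gives the bound $n^{-a}$. ∎

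**Claim 4.** *The lower bounds hold when $\theta\ge\nu$.*

*Proof.* Take disjoint intervals $\mathcal J_i$ of dyadic lengths $\delta_i$, and weights $w_i$ with $w_i/\delta_i\le f$ on $\mathcal J_i$. Let $(Z_{i,t})_t$ be independent processes given by Lemma 6.4, with parameters $(\mathcal J_i,\Gamma_i,\bar p,\pi_i)$. Independently at each time, set $X_t=Z_{i,t}$ with probability $w_i$. With the remaining probability, draw $X_t$ from the density proportional to $f-\sum_i w_i\delta_i^{-1}\mathbf 1_{\mathcal J_i}$.

We use three choices, with $c$ and $\epsilon$ small. Put $V=(\bar p+1)^2\sum_iw_i^2\Gamma_i$.

(a) *Case $\theta>\nu$.* Take the single interval $(1/2,3/4]$, with $w=c$, $\Gamma=1$ and $\bar p=0$. The process is i.i.d., and $V\asymp1$.

(b) *Case $\theta=\nu$ and $\alpha<1/2$.* Take $\mathcal J_i=1/2+(2^{-i-3},2^{-i-2}]$ for $0\le i\le\epsilon\log n$, with $w_i=c\,\delta_i^{\alpha+1/2}$, $\Gamma_i=\delta_i^{-2\alpha-1}$ and $\bar p=0$. Then $V\asymp\log n$. By (2.2) and Lemma 6.4(ii),
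$$\tau_k\le Cc\sum_i\Gamma_i^{-1-\nu}e^{-k/(2\Gamma_i)}\le Cc\,k^{-1-\nu}.$$

(c) *Case $\theta=0$ and $\alpha\ge1/2$.* Take the single interval $1/2+(0,\delta]$, where $\delta=1/4$ if $\alpha>1/2$ and $\delta\asymp n^{-1/8}$ if $\alpha=1/2$. Put $w=c\bar H\delta$, $\Gamma=1/(\bar H\delta^2)$ and $\bar p=\lfloor\epsilon\log n\rfloor$. Then $V\asymp\bar H\log^2n$, and
$$\tau_k\le Cw\delta\sum_p2^{-p}e^{-k/(2^{p+1}\Gamma)}\le Cw\delta\Gamma/k=Cc/k.$$

In each case [AR] holds for small $c$. Let $h$ now be a dyadic number with $h^{2\alpha+1}\asymp V/n$, and put $\mathcal N_i=n/(\Gamma_i(\bar p+1)^2)$. For small $\epsilon$ and large $n$, we have $h\le\delta_id_{\bar p}$, $2^{\bar p}\Gamma_i\le n$ and $\delta_i\le h\mathcal N_i$.

Cut $\mathcal J_i$ into intervals of length $h$, with midpoints $z_{ik}$. For signs $\omega_{ik}=\pm1$ and a small constant $c'$, take
$$\pi_i=\frac{\mathbf 1_{\mathcal J_i}}{\delta_i}\Big(1+\kappa_i\sum_k\omega_{ik}\,\chi\Big(\frac{\cdot-z_{ik}}h\Big)\Big),\qquad\kappa_i^2=\frac{c'\delta_i}{h\mathcal N_i}.$$
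These densities give equal masses to the $\bar p$-cells. The marginal density $s_\omega$ satisfies
$$\|s_\omega-f\|^2=c'\|\chi\|^2\frac V{nh}\asymp c'h^{2\alpha},$$
so $s_\omega\in B_\alpha(M)$ by (5.4).

Changing one sign modifies the conditional law of $\pi_i$ on a single cell, by a Kullback divergence at most $C\kappa_i^2h/(\delta_id_{\bar p})$. Reveal the mixture labels and the variables $\mathcal G$ of Lemma 6.4(iii), whose laws do not depend on $\omega$. The divergence between the two laws of the sample is then at most $C\kappa_i^2h\mathcal N_i/\delta_i=Cc'$. Hence every test of this sign has an error probability bounded below.

The bumps are orthogonal. Summing the errors over the signs, as in Assouad's lemma [16, Chapter 2], bounds the minimax risk below by a multiple of $\|s_\omega-f\|^2\asymp(V/n)^r$. ∎

#### Proof of Theorem 4.2

*Sufficiency.* All the classes are contained in $\mathcal P(\alpha_1,\theta)$. By (4.1), Theorem 3.1 applies to all of them with one constant $T$. The main term in Theorem 3.1(ii) is $O(n^{-r(\alpha)})$, so only the remainder needs checking.

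Let $\alpha_1\le1/2$. The remainder is $O(n^{-1}+H_nn^{-r_1-\theta})$. For $\alpha\le1/2$, it is $O(n^{-r(\alpha)})$ by (4.1), because $\theta>1/2-r_1$. For $\alpha>1/2$, the same holds because $\theta\ge r_2-r_1$.

Let $\alpha_1>1/2$, and use Theorem 3.1(iii). If $\alpha_1\ge3/2$, the remainder is $O(1/n)$. Otherwise it is $O(n^{-1}+n^{1/2-2r_1-\theta})$, which is $O(n^{-r_2})$ by (4.2).

*Necessity.* Theorem 4.1 forces $\theta>\nu(\alpha_1)$, and in particular $\theta>0$. If $\alpha_2\le1/2$, this implies the second condition. So let $\alpha_2>1/2$, and let $f$ be the density constructed above for $\alpha_2$.

Suppose that $\hat s$ has risk at most $C_1n^{-r_1}$ for i.i.d. data with density in $B_{\alpha_1}(M)$. Put
$$h=C_2n^{-1/(2\alpha_1+1)},\qquad w=ch^{\alpha_1+1/2},\qquad\delta=C_3(h\vee w).$$
Let $z$ be uniform on the interval of length $\delta$ centred at $1/2$. Put $\bar\Phi=\mathbb E\Phi_h(\cdot-z)$, so that $\bar\Phi\le1/\delta$, and
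$$f_z=f+w\big(\Phi_h(\cdot-z)-\bar\Phi\big).$$
Fix $c$ small and $C_3\ge4$ large, independently of $C_2$. For large $n$, each $f_z$ is then a density in $B_{\alpha_1}(M)$, and
$$\|f_z-f\|^2\ge w^2/(4h),\qquad W(f_z,f)\le2w\delta.$$
Choose $C_2$ so that $w^2/(4h)\ge4C_1n^{-r_1}$. Under $f_z^{\otimes n}$ we then have
$$\mathbb E\|\hat s-f\|^2\ge\tfrac12\|f_z-f\|^2-\mathbb E\|\hat s-f_z\|^2\ge C_1n^{-r_1}.$$

Consider the switching process with $q=n$ that uses $f$ with probability $1-\rho$, and a random $f_z$ with probability $\rho=c'n^{-a}/(w\delta)$. Since $w\delta\asymp n^{-1+(r_1-1/2)_+}$ and $\theta>0$, we have $\rho\le1$ for large $n$. The marginal density is exactly $f$, and (5.5) holds for small $c'$. So the process belongs to $\mathcal P(\alpha_2,\theta)$.

With probability at least $\rho/e$, the whole sample is drawn from a single $f_z$. The risk of $\hat s$ is therefore at least
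$$C_1\rho\,n^{-r_1}/e\asymp n^{-\theta-r_1-(r_1-1/2)_+}.$$
This is $O(n^{-r_2})$ only if the second condition in (4.2) holds. ∎

### 5.2 Proof of Theorem 3.1

Let $\zeta_j=|\hat p_j-P\check d_j|/\|\check d_j\|$, with $\zeta_j=0$ if $\check d_j=0$. Put
$$\kappa=\frac1{2T\sqrt n},\qquad\varepsilon_j=2^{j/2}\kappa,\qquad\Xi=\sum_{j\le J}(\zeta_j^2-\varepsilon_j^2)_+.$$
We take $T_0\ge16/c_0$, where $c_0\le1/4$ is the constant of Lemma 6.3.

**Claim 1.** $\|\tilde s-s\|^2\le(1+3/T)\check O+3T\,\Xi$.

*Proof.* The criterion minimized by $\hat m$ equals
$$\|\check s_m-s\|^2-\|s\|^2+2\sum_{j\le m}(P\check d_j-\hat p_j)+\frac{D_m}{nT}.$$
For every $m$, summing over $m\wedge\hat m<j\le m\vee\hat m$, we get
$$\|\tilde s-s\|^2\le\|\check s_m-s\|^2+\frac{D_m-D_{\hat m}}{nT}+2\sum_j\|\check d_j\|\zeta_j.$$
The details are orthogonal, so the last term is at most
$$\frac{\|\tilde s-\check s_m\|^2}{2T}+2T\sum_{j\le m\vee\hat m}\zeta_j^2\le\frac{\|\tilde s-s\|^2+\|\check s_m-s\|^2}{T}+\frac{D_m+D_{\hat m}}{nT}+2T\,\Xi.$$
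Rearranging proves the claim. ∎

**Claim 2.** *There are numbers $y_j=1\vee CT^42^{-jc_0/4}$ and a variable $Y\ge0$ with $\mathbb EY^2\le CT^\gamma H_nn^{-\theta}$ such that*
$$\mathbb P(\zeta_j>y\varepsilon_j,\ Y\le y)\le e^{-T/2}4^{-j}(y_j/y)^3\qquad\text{for }j\le J,\ y\ge y_j.$$

*Proof.* Couple the blocks $I_b$ with $t_0=n_0$, and put $\Delta=\sum_bW(P_{I_b},P^*_{I_b})$. Then $\mathbb E\Delta\le T\tau_\ell\le CT^\gamma n^{-a}$.

The function $u=2^{-j/2}\check d_j/\|\check d_j\|$ is normalized in $S_j$ and is $\mathcal F_{n_0}$-measurable. If $\zeta_j>y\varepsilon_j$, at least $T/2$ blocks satisfy $|(P_{I_b}-P)u|>\kappa y$.

Let $y\ge1$ and $x=C_*/(\kappa y)^2$, where $C_*$ is a large constant. If $x<1$, no block satisfies this inequality, since $u$ is bounded. Otherwise, apply Lemma 6.1 with $\lambda=\lambda(x)$. For large $C_*$ it gives
$$|(P_{I_b}-P)u|\le\xi_b+C\lambda\Delta+\frac{\kappa y}3,\qquad\xi_b=|(P^*_{I_b}-P)u|+C|(P^*_{I_b}-P)g_\lambda|.$$
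Since $x\le4C_*T^2n$, we have $H_x\le CTH_n$. Hence $C\lambda\Delta\le\kappa y/3$ on the event $\{Y\le y\}$, where
$$Y^2=C'T^3nH_n\Delta$$
and $C'$ is large. This $Y$ has the required second moment.

Given $\mathcal F_{n_0}$, the $\xi_b$ are i.i.d. By Lemma 6.3 and $2^j\le n$, their second moment is at most
$$C\big(2^{-jc_0/2}+x^{-c_0/2}\big)/\ell\le Cy\,2^{-jc_0/2}/\ell.$$
As $1/(\ell\kappa^2)\le16T^4$, Chebyshev's inequality gives $\mathbb P(\xi_b>\kappa y/3\mid\mathcal F_{n_0})\le CT^42^{-jc_0/2}/y$. A union bound over the sets of $\lceil T/2\rceil$ blocks yields
$$\mathbb P(\zeta_j>y\varepsilon_j,\ Y\le y)\le\big(CT^42^{-jc_0/2}/y\big)^{T/2}\le\big(e^{-1}2^{-jc_0/4}y_j/y\big)^{T/2}.$$
The claim follows from $T\ge16/c_0$. ∎

**Conclusion of the proof.** We have $y_j=1$ as soon as $2^j$ exceeds a fixed power of $CT$. Therefore
$$\sum_j\varepsilon_j^2\big(y_j^2-1+2\cdot4^{-j}y_j^2\big)\le CT^\gamma/n.\tag{5.6}$$
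Outside an event of probability at most $\mathbb EY^2+2e^{-T/2}$, Claim 2 gives $\zeta_j\le y_j\varepsilon_j$ for all $j$. Then $\Xi\le CT^\gamma/n$, and Claim 1 proves (i).

Next, by Claim 2,
$$\mathbb E(\zeta_j^2-\varepsilon_j^2)_+=\varepsilon_j^2\int_1^\infty2y\,\mathbb P(\zeta_j>y\varepsilon_j)\,dy\le\varepsilon_j^2\big(y_j^2-1+2\cdot4^{-j}y_j^2+\mathbb EY^2\big).$$
Sum over $j$, using (5.6) and $\sum_j\varepsilon_j^2\le N/n$. This proves the oracle inequality in (ii). The bound on $\mathbb E\check O$ follows from (5.1) and Lemma 6.3.

For (iii), note that $|P\check d_j|\le M_j\|\check d_j\|$. Truncation therefore does not increase $\zeta_j$, and it ensures $\zeta_j\le2M_j$. By (2.3),
$$|(P_{I_b}-P)u|\le|(P^*_{I_b}-P)u|+C2^j\Delta.$$
So the probability bound of Claim 2 also holds with $Y$ replaced by $Y_j=\min(3C2^j\Delta/\kappa,\ 2M_j/\varepsilon_j)$. Since $\varepsilon_j^2\,\mathbb EY_j^2\le C2^{3j/2}M_j\,\mathbb E\Delta$, the same integration proves (iii). ∎

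### 5.3 Proof of Theorem 3.2

We first show that dependence cannot make the estimation error much smaller than $D_m/n$.

**Claim 1.** $\mathbb P\big(\|\hat s_m-s_m\|^2\le D_m/(8An)\big)\le CD_m^{-c_0/8}\log n$.

*Proof.* We may assume that $m$ is larger than a constant. Put $\Sigma_I=\sum_{t\in I}(F(X_t)-PF)$, so that $\|\hat s_m-s_m\|^2=D_m\|\Sigma_{[1,n]}\|^2/n^2$. Halve $[1,n]$ repeatedly until each piece has at most $2^{m/2}$ points.

Let $I$ be a final piece with $k$ points. The vector $\sum_{t\in I}F(X_t)$ has at most $Ak$ nonzero coordinates, and they sum to $k$. Its norm is thus at least $\sqrt{k/A}$. As $\|PF\|\le2^{-m/2}\|s\|$, we get $\|\Sigma_I\|^2\ge k/(4A)$. Expanding the square along the successive splits,
$$\|\Sigma_{[1,n]}\|^2\ge\frac n{4A}-2\sum_{\text{splits }(I,I')}|\langle\Sigma_I,\Sigma_{I'}\rangle|.\tag{5.7}$$

Consider a split of an interval with $k>2^{m/2}$ points, where $I$ precedes $I'$. Remove the first $d=\lceil k^{1-c_0}\rceil$ points of $I'$, and call the rest $I''$. By Lemma 6.3, the removed points contribute at most $C\sqrt{kd}$ to $\mathbb E|\langle\Sigma_I,\Sigma_{I'}\rangle|$.

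Let $\mathcal F=\mathcal F_{\max I}$ and $u=2^{-m/2}\Sigma_I/\|\Sigma_I\|$. Then $\langle\Sigma_I,\Sigma_{I''}\rangle=|I''|\,\|\Sigma_I\|\,(P_{I''}-P)u$. Couple $I''$ with a copy independent of $\mathcal F$, and put $\Delta=\mathbb E(W(P_{I''},P^*_{I''})\mid\mathcal F)$. Lemma 6.1 with $x=\Delta^{-1/(1+\nu)}$ and Lemma 6.3 give
$$\mathbb E\big(|(P_{I''}-P)u|\mid\mathcal F\big)\le C2^{-mc_0/4}k^{-1/2}+C\Delta^{1/(2+2\nu)}.$$
We have $\mathbb E\|\Sigma_I\|^2\le Ck$ and $\mathbb E\Delta^{1/(1+\nu)}\le Cd^{-1-2c_0}$. By the Cauchy–Schwarz inequality,
$$\mathbb E|\langle\Sigma_I,\Sigma_{I'}\rangle|\le C\big(\sqrt{kd}+k2^{-mc_0/4}+k^{3/2}d^{-1/2-c_0}\big)\le Ck\,2^{-mc_0/8}.$$
There are $O(\log n)$ generations of splits, each of total length at most $n$. Markov's inequality in (5.7) concludes. ∎

Put $O=\min_{m\le J}\|\hat s_m-s\|^2$ and $\omega=T^{1/3}$. Let $m^*$ attain
$$R=\min_{m\le J}\{\|s-s_m\|^2+D_m/n\}.$$
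Fix $\gamma_1$ so large that, for large $n$, the probability in Claim 1 is at most $1/\omega\le1/2$ whenever $D_m\ge(\log n)^{\gamma_1}/4$.

**Claim 2.** *If $nR\ge(\log n)^{\gamma_1}$, then $R\le C\,\mathbb EO$ and $\mathbb E\check O\le(1+C/\omega)\,\mathbb EO$.*

*Proof.* Let $m'\le J$ be the largest index with $D_{m'}\le nR/2$. Every $m\le m'$ has squared bias at least $R/2$. If $m'<J$, every $m>m'$ has loss at least $\|\hat s_{m'}-s_{m'}\|^2$. By Claim 1, this exceeds $R/(32A)$ with probability at least $1/2$. Hence $R\le C\,\mathbb EO$.

Let $\bar m\le J$ be the largest index with $D_{\bar m}\le\omega nR$. Then $\bar m\ge m^*$. Let $m_o$ attain $O$. If $m_o>\bar m$, then $D_{\bar m}>\omega nR/2$ and
$$\|\hat s_{\bar m}-s_{\bar m}\|^2\le O\le\|\hat s_{m^*}-s\|^2,\qquad\|\hat s_{\bar m}-s\|^2\le O+R.$$
Since $\mathbb E\|\hat s_{m^*}-s\|^2\le CR$, Claim 1 and Markov's inequality give $\mathbb P(m_o>\bar m)\le C/\omega$. Thus
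$$\mathbb E\min_{m\le\bar m}\|\hat s_m-s\|^2\le\mathbb EO+CR/\omega.$$

For $m\le\bar m$, we have $\|\check s_m-\hat s_m\|\le\|\check s_{\bar m}-\hat s_{\bar m}\|$. By (5.1), Lemma 6.3 and $n-n_0\le n/T$,
$$\mathbb E\|\check s_{\bar m}-\hat s_{\bar m}\|^2\le CD_{\bar m}/(nT)\le CR/\omega^2.$$
The inequality $(x+y)^2\le(1+1/\omega)x^2+(1+\omega)y^2$ now gives $\mathbb E\check O\le(1+1/\omega)\mathbb EO+CR/\omega$, which proves the claim. ∎

**Conclusion of the proof.** If $nR\ge(\log n)^{\gamma_1}$, insert Claim 2 in Theorem 3.1(ii). Otherwise $\mathbb E\check O\le CR$ is absorbed by the remainder. This proves the first assertion.

Let $\theta\ge1$, and use [H$_{1/2}$]. By (2.3) and (2.4) at $m^*$, and since $R\le\|s\|^2+1$, we have $H_n\le C\sqrt{nR}$. Therefore
$$(\log n)^\gamma\frac Nn H_nn^{-\theta}\le C(\log n)^\gamma\sqrt{R/n}\le\frac R\omega+\frac{C\omega(\log n)^{2\gamma}}n.$$
The bound $R\le C\,\mathbb EO+(\log n)^{\gamma_1}/n$ completes the proof. ∎

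## 6 Appendix

### 6.1 Transport inequality

Fix $m$ and put $F(z)=\sum_k\varphi(2^mz-k)\varphi_{m,k}$, a bounded function with values in $S_m$. Call $u\in S_m$ *normalized* if $\|u\|\le2^{-m/2}$. Then
$$\|(\mu-P)F\|=2^{-m/2}\|\Pi_m(\mu-P)\|=\sup_{u\text{ normalized}}(\mu-P)u.$$

**Lemma 6.1.** *Let $u$ be normalized. There are $\lambda$-Lipschitz functions $g_\lambda$ with values in $[0,1]$, nonincreasing in $\lambda>0$, such that for all laws $\mu,\mu'$ on $[0,1]$ and all $x\ge1$,*
$$|(\mu-\mu')u|\le C\big(\lambda W(\mu,\mu')+\mu'g_\lambda\big),\tag{6.1}$$
$$Pg_{\lambda(x)}\le Cx^{-1/2},\qquad\text{where }\lambda(x)=\sqrt x\,H_x.\tag{6.2}$$
*Under [H$_\nu$], each $G\in\{F,u,g_\lambda\}$ satisfies, uniformly in $m$, $u$ and $\lambda$,*
$$\|(\mu-P)G\|\le C\,W(\mu,P)^{1/(2+2\nu)}.\tag{6.3}$$

*Proof.* Write $u=\sum_kc_k\varphi(2^m\cdot-k)$, with $\sum c_k^2\le1$. Let $\Lambda_k=[k2^{-m},(k+A)2^{-m}]$, and define
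$$g_\lambda(z)=\max_{k:\,|c_k|>\lambda2^{-m}}\big(|c_k|-\lambda\,\mathrm{dist}(z,\Lambda_k)\big)_+,\tag{6.4}$$
an empty maximum being $0$. Split $u=u_1+u_2$, where $u_1$ contains the terms with $|c_k|\le\lambda2^{-m}$. The $\Lambda_k$ have bounded overlap, so $\mathrm{Lip}(u_1)\le C\lambda$ and $|u_2|\le Cg_\lambda$. Since $\mu g_\lambda\le\mu'g_\lambda+\lambda W(\mu,\mu')$, this proves (6.1).

The $k$-th function in (6.4) has height $|c_k|$ and is supported in an interval of length at most $(A+2)|c_k|/\lambda$. Hence $\int g_\lambda^2\le\int g_\lambda\le(A+2)/\lambda$. For every $y\ge0$,
$$Pg_\lambda\le C\big(y/\lambda+\|(s-y)_+\|/\sqrt\lambda\big).$$
Taking the $y$ that attains $H_x$ proves (6.2).

Let $W=W(\mu,P)>0$ and $x=W^{-1/(1+\nu)}$, so that $\lambda(x)W\le Lx^{-1/2}$. For $u$ and $F$, (6.3) follows from (6.1) and (6.2). If $\lambda\le\lambda(x)$, then $|(\mu-P)g_\lambda|\le\lambda(x)W$. If $\lambda>\lambda(x)$, then $0\le g_\lambda\le g_{\lambda(x)}$, and $|(\mu-P)g_\lambda|\le\lambda(x)W+2Pg_{\lambda(x)}$. This proves (6.3) for $g_\lambda$. ∎

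### 6.2 Variance inequalities

For a bounded function $G$ with values in a Hilbert space, put
$$\sigma^2=P\|G\|^2,\qquad e_t^2=\mathbb E\|(\mu_t-P)G\|^2,\qquad v_G(k)=\frac1k\,\mathbb E\Big\|\sum_{t=1}^k(G(X_t)-PG)\Big\|^2.$$
The next lemma is a form of the recursion in [15].

**Lemma 6.2.** *For every $k\ge1$ and every power of two $q\ge1$,*
$$\sqrt{v_G(k)}\le\sigma\sqrt q+C\sum_{t\le k}\frac{e_t}{\sqrt{t\vee q}}.$$

*Proof.* Let $w_p=\max_{k\le2^p}\sqrt{v_G(k)}$. If $2^p=q$, then $w_p\le\sigma\sqrt q$. For $2^{p-1}<k\le2^p$, split the sum into two parts of lengths $k_1,k_2\le2^{p-1}$. Conditioning on the past of the second part,
$$kv_G(k)\le k_1v_G(k_1)+k_2v_G(k_2)+2\sqrt{k_1v_G(k_1)}\sum_{t\le k_2}e_t.$$
Thus $w_p\le w_{p-1}+2^{-(p-1)/2}\sum_{t\le2^{p-1}}e_t$. Summing over $p$ proves the lemma. ∎

**Lemma 6.3.** *Assume [AR] and [H$_\nu$] with $\theta>\nu$, and let $c_0=\min\{1/4,(\theta-\nu)/(2+2\nu)\}$. For all $k$, $m$, $x\ge1$ and normalized $u\in S_m$,*
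$$v_F(k)\le C,\qquad v_u(k)\le C2^{-mc_0/2},\qquad v_{g_{\lambda(x)}}(k)\le Cx^{-c_0/2}.$$

*Proof.* For these three functions, (6.3) and Jensen's inequality give $e_t^2\le C\tau_t^{1/(1+\nu)}\le Ct^{-1-2c_0}$. Lemma 6.2 with $q\asymp1\vee\sigma^{-1}$ gives $v_G(k)\le C\sigma^{2c_0}$. Finally,
$$P\|F\|^2\le C,\qquad Pu^2\le\|u\|_\infty\|u\|\,\|s\|\le C2^{-m/2},\qquad Pg_{\lambda(x)}^2\le Cx^{-1/2}.\qquad∎$$

### 6.3 A coalescing process

Let $\mathcal J$ be an interval of length $\delta$. For $p\ge0$, put $d_p=2^{-p+\lfloor\log_2(p+1)\rfloor}$. This sequence is nonincreasing, and $d_p\asymp(p+1)2^{-p}$. The *$p$-cells* are the $1/d_p$ equal subintervals of $\mathcal J$. They form nested partitions.

**Lemma 6.4.** *Let $\Gamma\ge1$ and $\bar p\ge0$, and let $\pi$ be a density on $\mathcal J$ that gives equal masses to the $\bar p$-cells. There is a stationary process $(Z_t)$, a causal function of i.i.d. innovations, with the following properties.*

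*(i) $Z_t$ has density $\pi$.*

*(ii) If $Z^*$ is obtained by resampling the innovations at times $\le0$, then for $t\ge1$,*
$$\mathbb E|Z_t-Z_t^*|\le C\delta\sum_{p\le\bar p}2^{-p}e^{-t/(2^{p+1}\Gamma)}.$$

*(iii) There is a variable $\mathcal G$, whose law does not depend on $\pi$, such that given $\mathcal G$ the vector $(Z_1,\dots,Z_n)$ is a function of independent draws from $\pi$, each conditioned on a $\bar p$-cell. If $2^{\bar p}\Gamma\le n$, the mean number of draws in a given cell is at most $Cd_{\bar p}\,n/(\Gamma(\bar p+1)^2)$.*

*Proof.* **Construction.** Let $(U_t)$ be i.i.d. with density $\pi$. Independently, let $(B_t)$ be i.i.d. marks in $\{-1,0,\dots,\bar p\}$, with $\mathbb P(B_t\ge p)=2^{-p}/\Gamma$ for $0\le p\le\bar p$. A *$p$-epoch* starts at a mark $\ge p$ and ends just before the next such mark.

Let $Z^{(0)}_t=U_{t'}$, where $t'$ is the start of the $0$-epoch of $t$. For $p\ge1$, let $Z^{(p)}_t=Z^{(p-1)}_{t'}$, where $t'$ is the first time in the $p$-epoch of $t$ at which $Z^{(p-1)}$ lies in the same $p$-cell as $Z_t^{(p-1)}$. Set $Z=Z^{(\bar p)}$. Within a $p$-epoch, $Z^{(p)}$ depends only on the innovations of that epoch, and it takes at most one value in each $p$-cell.

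Let $\mathcal G$ consist of the marks and the $\bar p$-cells of all the $U_t$. Each $Z_t$ equals some $U_{t'}$, with $t'$ determined by $\mathcal G$. The evolution of the cells commutes with the permutations of the $\bar p$-cells that preserve the nested partitions, and these permutations act transitively. So, given the marks, the cell of each $Z_t^{(p)}$ is uniformly distributed. This proves (i) and the first part of (iii).

**Number of values.** Let $K_p$ be the number of values of $Z^{(p)}$ in a $p$-epoch that starts at a given time, and let $k_p=\mathbb EK_p$. Then $K_0=1$. A $p$-epoch consists of $G$ i.i.d. $(p-1)$-epochs, where $G$ is independent of them and $\mathbb P(G=i)=2^{-i}$ for $i\ge1$. By symmetry, each of them visits a given $p$-cell with probability $k_{p-1}d_p$. Hence
$$k_pd_p=1-\mathbb E(1-k_{p-1}d_p)^G=\frac{2k_{p-1}d_p}{1+k_{p-1}d_p}.$$
It follows that
$$\frac{2^p}{k_p}=1+\sum_{i=1}^p2^{i-1}d_i\asymp(p+1)^2.$$

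Moreover, $K_p$ is at most a sum of $G$ independent copies of $K_{p-1}$. This sum has second moment $2\mathbb EK_{p-1}^2+4k_{p-1}^2$. By induction, both $K_p$ and this sum have $L^2$-norm at most $C2^p/(p+1)^2$.

On average, at most $n/(2^{\bar p}\Gamma)$ of the $\bar p$-epochs start in $[2,n]$, and each has $k_{\bar p}$ values in mean. The epoch containing time $1$ is biased by its geometric length, so by the Cauchy–Schwarz inequality it has at most $C\|K_{\bar p}\|_2$ values in mean. If $2^{\bar p}\Gamma\le n$, the total is at most $Cn/(\Gamma(\bar p+1)^2)$. Symmetry between the cells completes (iii).

**Dependence.** Let $p\ge1$. Consider the $(p-1)$-epochs that precede that of $t$ within its $p$-epoch, and let $K'$ be the number of values taken there by $Z^{(p-1)}$. Looking backwards, there are $G-1$ such epochs and they are i.i.d., so $\|K'\|_2\le C2^p/(p+1)^2$.

We have $Z_t^{(p)}\ne Z_t^{(p-1)}$ only if one of these $K'$ values lies in the $p$-cell of $Z_t^{(p-1)}$. In that case the displacement is at most $\delta d_p$. This cell is uniformly distributed given the marks and the earlier epochs. Thus, for any event $E$ that depends only on the marks,
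$$\mathbb E\big[|Z_t^{(p)}-Z_t^{(p-1)}|\mathbf 1_E\big]\le\delta d_p^2\,\mathbb E[K'\mathbf 1_E]\le C\delta\,2^{-p}\,\mathbb P(E)^{1/2}.\tag{6.5}$$

Let $E_p$ be the event that $[1,t]$ contains no mark $\ge p$. These events increase with $p$, and $\mathbb P(E_p)\le e^{-t/(2^p\Gamma)}$. Outside $E_p$ we have $Z_t^{(p)}=Z_t^{*(p)}$. Therefore
$$|Z_t-Z_t^*|\le\delta\mathbf 1_{E_0}+\sum_{p=1}^{\bar p}\mathbf 1_{E_p}\big(|Z_t^{(p)}-Z_t^{(p-1)}|+|Z_t^{*(p)}-Z_t^{*(p-1)}|\big).$$
Applying (6.5) to $Z$ and to $Z^*$ proves (ii). ∎

## References

[1] S. Ammous, J. Dedecker and C. Duval. Adaptive directional estimator of the density in $\mathbb R^d$ for independent and mixing sequences. arXiv:2305.13572.

[2] L. Birgé and P. Massart. From model selection to adaptive estimation. In *Festschrift for Lucien Le Cam*, 55–87. Springer, 1997.

[3] P. Chao and E. Dobriban. Minimax statistical estimation under Wasserstein contamination. arXiv:2308.01853.

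[4] F. Comte and F. Merlevède. Adaptive estimation of the stationary density of discrete and continuous time mixing processes. *ESAIM Probab. Statist.* 6:211–238, 2002.

[5] J. Dedecker and F. Merlevède. Density estimation for $\tilde\beta$-dependent sequences. *Electron. J. Statist.* 11:981–1021, 2017.

[6] J. Dedecker and C. Prieur. New dependence coefficients. Examples and applications to statistics. *Probab. Theory Related Fields* 132:203–236, 2005.

[7] L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. *Ann. Statist.* 44:2695–2725, 2016.

[8] I. Gannaz and O. Wintenberger. Adaptive density estimation under weak dependence. *ESAIM Probab. Statist.* 14:151–172, 2010.

[9] M. Lerasle. Adaptive density estimation of stationary $\beta$-mixing and $\tau$-mixing processes. *Math. Methods Statist.* 18:59–83, 2009. arXiv:0909.0999.

[10] M. Lerasle. Optimal model selection for density estimation of stationary data under various mixing conditions. *Ann. Statist.* 39:1852–1877, 2011.

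[11] M. Lerasle and R. I. Oliveira. Robust empirical mean estimators. arXiv:1112.3914.

[12] H. Liu and C. Gao. Density estimation with contaminated data: minimax rates and theory of adaptation. arXiv:1712.07801.

[13] M. Maxwell and M. Woodroofe. Central limit theorems for additive functionals of Markov chains. *Ann. Probab.* 28:713–724, 2000.

[14] A. S. Nemirovsky and D. B. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[15] M. Peligrad and S. Utev. A new maximal inequality and invariance principle for stationary sequences. *Ann. Probab.* 33:798–815, 2005.

[16] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
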